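\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title[Optimal estimates for sign changing solutions]{An optimal Liouville theorem and optimal bounds for sign changing solutions of equations with a weighted $p$-Laplace operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study subcritical $p$-Laplace equations with no assumption on the sign, the symmetry or the stability of the solutions. We prove that the energy of a nontrivial entire solution in a ball of radius $R$ is at least of order $R^\gamma$, with an optimal exponent $\gamma>0$. For $\Delta u+|u|^{q-2}u=0$ in $\R^d$, this means that $u=o(|x|^{-2(d-1)/(q+2)})$ forces $u\equiv0$. In exterior domains we find a band of forbidden decay rates, and asymptotic radial symmetry at its edge. The same method gives the optimal bound for a solution in terms of its energy, and for a bound state in terms of its support or its Morse index. Radial solutions with many nodes attain all these exponents.
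\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The subject of this paper is the size of sign changing solutions of
\begin{equation}\label{eq0}
\dv\big(\mathsf a\,|\nabla u|^{p-2}\nabla u\big)+\mathsf b\,f(u)=0
\end{equation}
in dimension $d\ge2$, with $p>1$. A \emph{solution} is a weak solution of class $C^1$. The model case is the Lane--Emden equation
\begin{equation}\label{LE}
\Delta_pu+|u|^{q-2}u=0\,,\qquad p<q<p^*,
\end{equation}
where $p^*=dp/(d-p)$ if $p<d$ and $p^*=\infty$ otherwise.

Cort\'azar, Dolbeault, Garc\'ia-Huidobro and Man\'asevich \cite{CDGM} constructed radial solutions of \eqref{eq0} with any number of nodes. Their proof rests on the fact that, under a sub-criticality condition, a radial solution needs a long interval to lose its energy. We show that this holds for all solutions, radial or not, and we find the exact rate.

Fix $q>p$. Let $p'=p/(p-1)$, $F(s)=\int_0^sf$, and define $\sigma$ by
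\[
\frac1\sigma=\frac1p-\frac1q\,,\qquad\text{so that}\qquad\frac1{p'}+\frac1q=1-\frac1\sigma\,.
\]
The weights need not be radial. Our hypotheses are the following.
\begin{itemize}
\item[$(W1)$] \emph{$\mathsf a,\mathsf b\in C(\R^d)$ are positive and of class $C^1$ in $\R^d\setminus\{0\}$.}
\item[$(W2)$] \emph{$x\cdot\nabla\mathsf a\le a_0\,\mathsf a$ and $x\cdot\nabla\mathsf b\ge b_0\,\mathsf b$, for constants with $\frac{a_0}p+\frac{b_0}{p'}>1-d$.}
\item[$(f1)$] \emph{$f\in C(\R)$, $sf(s)\le qF(s)$, and $F(s)\ge c_0|s|^q$ for some $c_0>0$.}
\item[$(SC)$] $\delta:=1-\frac{d+a_0}p+\frac{d+b_0}q>0$.
\end{itemize}
We set
\[
\gamma:=\frac{\sigma\,\delta}{\sigma-1}\,,\qquad
\beta:=\frac{d+b_0-\gamma}q=\frac{\sigma}{q(\sigma-1)}\Big(d-1+\frac{a_0}p+\frac{b_0}{p'}\Big)>0\,.
\]
If $\mathsf a=\mathsf b=1$ we take $a_0=b_0=0$. Then $(SC)$ means $q<p^*$, or equivalently $\sigma>d$, and
\begin{equation}\label{exps}
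\gamma=\frac{\sigma-d}{\sigma-1}\in(0,1)\,,\qquad
\beta=\frac{p\,(d-1)}{pq-q+p}<\frac dq<\alpha:=\frac\sigma q=\frac p{q-p}\,.
\end{equation}
In that case we shall often use the identities $\sigma\gamma=\sigma-d+\gamma$ and $d-\gamma=\sigma(1-\gamma)$.

We write $A_R=\{R<|x|<2R\}$. Here is the main result.

\begin{thm}\label{T:main}
Assume $(W1)$, $(W2)$, $(f1)$ and $(SC)$. Every solution $u\not\equiv0$ of \eqref{eq0} in $\R^d$ satisfies
\[
\liminf_{R\to\infty}R^{-\gamma}\int_{A_R}\mathsf b\,F(u)\,dx>0\,.
\]
In particular, a solution of \eqref{LE} in $\R^d$ vanishes identically if $u=o(|x|^{-\beta})$ at infinity, or if $u\in L^s(\R^d)$ for some $s\in[q,d/\beta]$.
\end{thm}

The exponents are optimal, because \eqref{LE} has a nontrivial radial solution which is $O(|x|^{-\beta})$. For the cubic equation in $\R^3$ the thresholds are $|x|^{-2/3}$ and $L^{9/2}$.

Near infinity, the behavior of a solution is subject to a gap.

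\begin{thm}\label{T:gap}
Let $u$ solve \eqref{LE} outside a ball. Then exactly one of the following holds.
\begin{itemize}
\item[$(i)$] $|u(x)|\le C|x|^{-\alpha}(\log|x|)^{\alpha/\gamma}$ for large $|x|$. If $p=2$, the logarithm can be omitted.
\item[$(ii)$] There is $\ell>0$ such that $|R^\beta u(Rx)|^q\rightharpoonup\ell\,|x|^{-q\beta}$ as $R\to\infty$, in the sense of measures on $\R^d\setminus\{0\}$.
\item[$(iii)$] $R^{-\gamma}\int_{A_R}|u|^q\,dx\to\infty$ as $R\to\infty$.
\end{itemize}
\end{thm}

Theorem~\ref{T:main} has a local counterpart, which allows lower order terms. Consider
\begin{equation}\label{eq1}
\Delta_pu+f(u)=0
\end{equation}
with $p<q<p^*$ and the exponents \eqref{exps}, under the assumption
\begin{itemize}
\item[$(f2)$] \emph{$f\in C(\R)$ and $f(s)=|s|^{q-2}s+O(|s|^{m-1})$ as $|s|\to\infty$, for some $m\in(1,q)$.}
\end{itemize}
In the next two theorems the constants do not depend on the solution.

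\begin{thm}\label{T:bound}
Assume $(f2)$.
\begin{itemize}
\item[$(i)$] If $u$ solves \eqref{eq1} in $B_R(x_0)$ and $R\ge1$, then, with $C$ independent of $R$,
\[
|u(x_0)|^{q\gamma}\le C\,R^{-\gamma}\int_{B_R(x_0)}(1+|u|^q)\,dx\,.
\]
\item[$(ii)$] Let $\Omega$ be a bounded $C^2$ domain, and let $u\in C^1(\overline\Omega)$ solve \eqref{eq1} in $\Omega$ with $u=0$ on $\partial\Omega$. Then, for every ball $B_r$,
\[
\|u\|_\infty\le C\,(1+\|u\|_q)^{1/\gamma},\qquad
\int_{\Omega\cap B_r}|u|^q\le C\,r^\gamma\int_\Omega(1+|u|^q)\,.
\]
\end{itemize}
\end{thm}

A \emph{bound state} is a nontrivial solution of \eqref{eq1} in $\R^d$ which tends to $0$ at infinity.

\begin{thm}\label{T:bs}
Assume $(f2)$, let $u$ be a bound state, and set $\theta=\beta/\gamma$.
\begin{itemize}
\item[$(i)$] $\|u\|_\infty\le C\,(1+\|\nabla u\|_p^p)^{\theta/d}$.
\item[$(ii)$] If $f(0)=0$ and $f$ is nonincreasing on $[-s_0,s_0]$ for some $s_0>0$, then $\|\nabla u\|_p^p\le C\,|\{|u|>s_0\}|$. In particular, $\|u\|_\infty\le C\,(1+|\operatorname{supp}u|)^{\theta/d}$.
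\item[$(iii)$] If $p=2$ and $f(s)=|s|^{q-2}s-s$, then the Morse index $i(u)$ is comparable to $\|\nabla u\|_2^2$, and $\|u\|_\infty\le C\,i(u)^{\theta/d}$.
\end{itemize}
\end{thm}

The exponents in Theorems~\ref{T:bound} and~\ref{T:bs} are optimal too. For Theorem~\ref{T:bs}, they are attained by the solutions of \cite{CDGM}.

Section~\ref{S:ex} illustrates the hypotheses and describes the extremal solutions. Section~\ref{S:prel} collects the identities and the standard estimates that we use. Section~\ref{S:key} contains the two lemmas on which everything depends:
\begin{enumerate}
\item[1.] The \emph{Monotonicity Lemma} (Lemma~\ref{L:mono}) shows that a suitable Pohozaev function grows at least like $r^\gamma$ once it is positive. The tangential part of the gradient can only make it grow faster.
\item[2.] The \emph{Energy Spreading Lemma} (Lemma~\ref{L:spread}) is a local form of this fact. It holds up to the boundary and in the presence of lower order terms.
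\end{enumerate}
The theorems are proved in Section~\ref{S:proofs}, and their optimality in Section~\ref{S:final}.

Let us compare with earlier work. Positive entire solutions of \eqref{LE} were excluded by Gidas and Spruck \cite{GS} and by Serrin and Zou \cite{SZ}; see \cite{PQS,QS} for the resulting universal estimates. Sign changing solutions do exist, so any Liouville theorem for them needs a further hypothesis. Conditions on the Morse index were introduced by Bahri and Lions \cite{BL} and developed in \cite{Fa,DFSV,Le}. Explicit bounds in terms of the index go back to Yang \cite{Ya}. Under a condition on size alone, the result known to us is the one given by Pohozaev's identity \cite{Po}, which requires $u\in L^q$ or $u=o(|x|^{-d/q})$.

The classical bounds for solutions of arbitrary sign come from Moser's iteration \cite{Se,BGV}. They give the exponent $\sigma/(\sigma-d)$ in Theorem~\ref{T:bound}~$(ii)$, in place of $(\sigma-1)/(\sigma-d)$, and the exponent $\theta/(d-1)$ in Theorem~\ref{T:bs}~$(i)$. For radial bound states even uniqueness is now known in model cases \cite{Ta,ZZ}. Theorem~\ref{T:bs} also applies to nonradial bound states, such as those of \cite{BW,MPW}, which have not been classified.

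The ingredients of our method are elementary and have the following origins. Our function $P$ is the integral over spheres of the Pohozaev function used for radial solutions in \cite{CK} and in the Energy Dissipation Lemma of \cite{CDGM}, with one particular value of its free coefficient. For radial solutions and $p=2$, the exponent $\beta$ is classical \cite{Fo,KL}. Lower bounds at infinity obtained from a monotone quantity on spheres are familiar for linear equations from Kato's work \cite{Ka}. The proof of Theorem~\ref{T:gap}~$(i)$ uses the computation behind Pacard's monotonicity formula \cite{Pa}. The new point, to our knowledge, is that the radial rate is a bound for every solution.

\section{General weights and examples}\label{S:ex}

\begin{example}[Admissible weights]
Let $f(s)=|s|^{q-2}s$ and assume $(W1)$. Theorem~\ref{T:main} applies for all $q\in(p,p^*)$ if $\mathsf a$ is nonincreasing and $\mathsf b$ is nondecreasing along rays from the origin. It also covers the H\'enon type weights $\mathsf a=1$, $\mathsf b=|x|^{b_0}B(x/|x|)$ with $b_0>0$. For these, $(SC)$ reads $(d-p)\,q<p\,(d+b_0)$, which allows exponents above $p^*$. The generalized Matukuma equation, with $\mathsf a=1$ and $\mathsf b=1/(1+|x|^l)$, corresponds to $b_0=-l$.
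\end{example}

\begin{example}[Two-sided bounds cannot replace $(W2)$]
Let $p=2$, $d\ge3$ and $\frac{2(d-1)}{d-2}<q<2^*$, so that $\alpha<d-2$. The function $u=(1+|x|^2)^{-\alpha/2}$ lies in $L^q(\R^d)$ and solves $\Delta u+\mathsf b\,u^{q-1}=0$ with
\[
\mathsf b(x)=\alpha\,\frac{d+(d-2-\alpha)|x|^2}{1+|x|^2}\,.
\]
This weight lies between two positive constants.
\end{example}

The last two examples show that our exponents are optimal. They are analyzed in Section~\ref{S:final}.

\begin{example}[Radial entire solutions]\label{E:rad}
Let $\mathsf a=1$, $\mathsf b=|x|^{b_0}$ with $b_0\ge0$, and $f(s)=|s|^{q-2}s$. Assume $(SC)$. The radial solution $U$ of \eqref{eq0} with $U(0)=1$ satisfies $|U|\le C|x|^{-\beta}$. When $b_0=0$, suitable rescalings of $U$ show that the exponents of Theorem~\ref{T:bound} cannot be improved.
\end{example}

\begin{example}[Radial bound states]\label{E:bs}
Let
\begin{equation}\label{model}
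f(s)=|s|^{q-2}s-|s|^{m-2}s\,,\qquad1<m<q\,,\quad p<q<p^*.
\end{equation}
By \cite[Theorem 1.1]{CDGM}, for each $k$ there is a radial bound state $v_k$ with $v_k(0)>0$ and exactly $k$ nodes. We shall prove that, as $k\to\infty$,
\begin{equation}\label{vk}
v_k(0)\asymp k^\theta,\qquad\|\nabla v_k\|_p^p\asymp|\{|v_k|>s_0\}|\asymp k^d,
\end{equation}
where $s_0\in(0,1)$ is as in Theorem~\ref{T:bs}~$(ii)$. If $m<p$, the support of $v_k$ is a ball of radius $\asymp k$. Here $\asymp$ means that the ratio stays between two positive constants.
\end{example}

\section{Preliminary results}\label{S:prel}

The letters $c$ and $C$ denote positive constants which may change from line to line. We use three standard facts.

The first is the variational identity of Pohozaev, Pucci and Serrin, proved for $C^1$ solutions in \cite{DMS}. If $X$ is a $C^1$ vector field, compactly supported in an open set where \eqref{eq0} holds and the weights are positive and $C^1$, then
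\begin{equation}\label{PS}
\int\mathsf a\,|\nabla u|^{p-2}\,\nabla u\cdot DX\,\nabla u
=\int\Big(\frac1p\,|\nabla u|^p\dv(\mathsf aX)-F(u)\dv(\mathsf bX)\Big)\,.
\end{equation}
If $u\in C^1(\overline\Omega)$ vanishes on $\partial\Omega$, then \eqref{PS} also holds in $\Omega$ for fields tangent to $\partial\Omega$, since the boundary term contains the normal component of $X$ as a factor.

The second is Caccioppoli's inequality. It follows by testing \eqref{eq0} with $u\eta^p$, where $\eta\ge0$ is a cut-off function:
\begin{equation}\label{Cacc}
\int\mathsf a\,|\nabla u|^p\eta^p\le C\int\big(\mathsf b\,(uf(u))_+\,\eta^p+\mathsf a\,|u|^p|\nabla\eta|^p\big)\,.
\end{equation}

The third is the local bound given by Moser's iteration \cite{Se}. If $0\le w\in W^{1,p}(B_1)$ and $-\Delta_pw\le Vw^{p-1}$ with $V\in L^s(B_1)$, $s>\max\{1,d/p\}$, then
\begin{equation}\label{Moser}
\sup\nolimits_{B_{1/2}}w\le C\,\|w\|_{L^p(B_1)}\,,
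\end{equation}
where $C$ depends only on $d$, $p$, $s$ and a bound for $\|V\|_s$.

\begin{lemma}\label{L:loc}
Assume $(f2)$. Let $x_0\in\Omega$ and $\rho\le1$. Let $u$ be $C^1$ in $\overline\Omega\cap\overline{B_\rho(x_0)}$, solve \eqref{eq1} in $\Omega\cap B_\rho(x_0)$, and vanish on $\partial\Omega\cap B_\rho(x_0)$. If $\int_{\Omega\cap B_\rho(x_0)}|u|^q\le A\rho^{d-\sigma}$, then $|u(x_0)|\le C_A\,\rho^{-\alpha}$.
\end{lemma}

\begin{proof}
Extend $u$ by zero and set $w(y)=1+\rho^\alpha|u(x_0+\rho y)|$. By Kato's inequality, $-\Delta_pw\le Cw^{q-1}$ in $B_1$. Moreover $\|w\|_q\le C_A$, so $V=Cw^{q-p}$ is bounded in $L^{\sigma/p}$. Since $\sigma>\max\{p,d\}$, we can apply \eqref{Moser}.
\end{proof}

Let $S_r=\partial B_r(0)$, and let $u_r$ and $\nabla_\tau u$ be the radial and tangential parts of $\nabla u$. We define
\begin{gather*}
D(r)=\int_{S_r}\mathsf a\,|\nabla u|^p,\qquad M(r)=\int_{S_r}\mathsf b\,F(u)\,,\qquad e=\frac D{p'}+M\,,\\
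T(r)=\int_{S_r}\mathsf a\,|\nabla u|^{p-2}|\nabla_\tau u|^2,\qquad
n(r)=\int_{S_r}\mathsf a\,|\nabla u|^{p-2}u_r\,u\,,\\
h=r\,(e-T)\,,\qquad P=h+\beta\,n\,.
\end{gather*}
Note that $0\le T\le D$.

\begin{prop}\label{P:P}
Assume $(W1)$, $(W2)$, $(f1)$ and $(SC)$, and let $u$ solve \eqref{eq0} for $|x|>r_0\ge0$. Then $P\in C^1(r_0,\infty)$ and
\begin{equation}\label{P'}
P'\ge\gamma\,e\,.
\end{equation}
Equality holds if $\mathsf a=|x|^{a_0}$, $\mathsf b=|x|^{b_0}$ and $f(s)=|s|^{q-2}s$. Moreover, there is a constant $K$ such that, for $r>\max\{1,r_0\}$,
\begin{equation}\label{n}
\beta\,|n|\le K\,r^{-\delta}\,(r\,e)^{1-1/\sigma}.
\end{equation}
\end{prop}

\begin{proof}
Let $\varphi\in C_c^1(r_0,\infty)$. Take $X=\varphi(|x|)\,x$ in \eqref{PS}, and test \eqref{eq0} with $\varphi(|x|)\,u$. We obtain, in the sense of distributions,
\begin{align*}
h'&=\Big(1-\frac dp\Big)D+d\,M-\frac1p\int_{S_r}(x\cdot\nabla\mathsf a)\,|\nabla u|^p+\int_{S_r}(x\cdot\nabla\mathsf b)\,F(u)\,,\\
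n'&=D-\int_{S_r}\mathsf b\,uf(u)\,.
\end{align*}
The right-hand sides are continuous, so $h$ and $n$ are $C^1$. By $(W2)$ and $(f1)$,
\[
P'\ge\Big(1-\frac{d+a_0}p+\beta\Big)D+(d+b_0-q\beta)\,M\,.
\]
The second coefficient is $\gamma$, and the first is $\delta-\gamma/q=\gamma/p'$. This proves \eqref{P'} and the equality case.

By $(W2)$, we have $\mathsf a\le C|x|^{a_0}$ and $\mathsf b\ge c|x|^{b_0}$ for $|x|\ge1$. H\"older's inequality with exponents $p'$, $q$, $\sigma$ gives
\[
|n|\le D^{\frac1{p'}}\Big(\int_{S_r}\mathsf b\,|u|^q\Big)^{\frac1q}\Big(\int_{S_r}\mathsf a^{\frac\sigma p}\,\mathsf b^{-\frac\sigma q}\Big)^{\frac1\sigma}
\le C\,e^{1-\frac1\sigma}\,r^{\frac{d-1}\sigma+\frac{a_0}p-\frac{b_0}q}\,,
\]
which is \eqref{n}.
\end{proof}

\section{On the growth of the energy}\label{S:key}

The coefficient $\beta$ has been chosen so that the same combination $e$ of $D$ and $M$ appears in $P$ and in $P'$. This closes a differential inequality with no loss in the exponent.

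\begin{lemma}[Monotonicity Lemma]\label{L:mono}
In the setting of Proposition~\ref{P:P}, suppose that $P(r_1)>0$ for some $r_1>\max\{1,r_0\}$. Then
\[
\Phi(r):=\big(r^{-\gamma}P(r)\big)^{1/\sigma}-\frac K\sigma\,r^{-\gamma}
\]
is nondecreasing on $[r_1,\infty)$. The limit $L=\lim_{r\to\infty}r^{-\gamma}P(r)$ exists in $(0,\infty]$, and
\[
\liminf_{r\to\infty}r^{1-\gamma}e(r)\ge L\,.
\]
\end{lemma}

\begin{proof}
By \eqref{P'}, $P\ge P(r_1)>0$ on $[r_1,\infty)$. We claim that on this interval
\begin{equation}\label{re}
r\,e\ge P-K\,r^{-\delta}P^{1-1/\sigma}.
\end{equation}
This is clear if $re\ge P$. If $re<P$, then $T\ge0$ and \eqref{n} give
\[
P\le re+Kr^{-\delta}(re)^{1-1/\sigma}\le re+Kr^{-\delta}P^{1-1/\sigma}.
\]
Let $Y=P^{1/\sigma}$. From \eqref{P'} and \eqref{re} we get $rY'\ge\frac\gamma\sigma\,(Y-Kr^{-\delta})$. Since $\delta+\gamma/\sigma=\gamma$, this is the inequality $\Phi'\ge0$.

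Next, $\Phi=r^{-\gamma/\sigma}(Y-Kr^{-\delta}/\sigma)$ is positive for large $r$, because $Y\ge Y(r_1)$ and $\delta>0$. Hence $L$ exists and is positive. Finally, \eqref{re} gives $re\ge(1-o(1))\,P$.
\end{proof}

We turn to the local estimate. Let $u$ solve \eqref{eq1} in $\Omega$. We treat two situations together.

In the \emph{interior case}, $\overline{B_R(x_0)}\subset\Omega$, the radius $R$ is arbitrary, and $\Psi(x)=x-x_0$.

In the \emph{boundary case}, $\Omega$ and $u$ are as in Theorem~\ref{T:bound}~$(ii)$ and $x_0\in\partial\Omega$. We take a $C^2$ diffeomorphism $\Psi$ near $x_0$ which maps $\Omega$ locally onto a half-space, with $\Psi(x_0)=0$, $D\Psi(x_0)=I$ and bounds independent of $x_0$. We require $R\le R_0$, where $R_0\le1$ is small and does not depend on $u$ or $x_0$.

In both cases we put $\varrho=|\Psi|$ and
\[
\mathcal E(r)=\int_{\Omega\cap\{\varrho<r\}}\Big(\frac1{p'}|\nabla u|^p+\frac1q|u|^q\Big)\,dx\,.
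\]

\begin{lemma}[Energy Spreading Lemma]\label{L:spread}
Assume $(f2)$. For $0<\rho\le R$,
\[
\rho^{-\gamma}\,\mathcal E(\rho)\le C\,\big(R^{-\gamma}\,\mathcal E(R)+R^{d-\gamma}+\rho^{-\sigma\gamma}\big)\,,
\]
where $C$ does not depend on $u$, $x_0$, $\rho$ or $R$.
\end{lemma}

\begin{proof}
Let $Z=(D\Psi)^{-1}\Psi$. Then $Z\cdot\nabla\varrho=\varrho$. In the boundary case $Z$ is tangent to $\partial\Omega$, and
\[
DZ=I+O(\varrho)\,,\qquad|Z|\,|\nabla\varrho|\le\varrho\,(1+O(\varrho))\,.
\]
In the interior case the same relations hold with no error terms.

Write $\langle g\rangle(r)=\int_{\Omega\cap\{\varrho=r\}}g/|\nabla\varrho|$. In this proof we set $e=\mathcal E'$ and $P=h+\beta n$, where
\begin{align*}
h&=\big\langle|\nabla u|^{p-2}(Z\cdot\nabla u)(\nabla\varrho\cdot\nabla u)\big\rangle-r\,\big\langle\tfrac1p|\nabla u|^p-F(u)\big\rangle\,,\\
n&=\big\langle u\,|\nabla u|^{p-2}\,\nabla u\cdot\nabla\varrho\big\rangle\,.
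\end{align*}
Use \eqref{PS} with $X=\varphi(\varrho)Z$, and test the equation with $\varphi(\varrho)\,u$. This gives
\begin{align*}
h'&=\big\langle|\nabla u|^{p-2}\,\nabla u\cdot DZ\,\nabla u-\big(\tfrac1p|\nabla u|^p-F(u)\big)\dv Z\big\rangle\,,\\
n'&=\big\langle|\nabla u|^p-uf(u)\big\rangle\,.
\end{align*}
Put $g=\langle1+|u|^m\rangle$. By $(f2)$ and the computation of Proposition~\ref{P:P},
\[
|P'-\gamma e|\le O(r)\,e+Cg\,,\qquad P\le(1+O(r))\,re+Crg+\beta|n|\,.
\]
The terms $O(r)$ occur only in the boundary case.

Let $j=\max\{\sigma-1,\,m/(q-m)\}$. For $\varepsilon\in(0,\frac12]$, Young's inequality gives
\[
Cg\le\frac{\gamma\varepsilon}3\,e+C\varepsilon^{-j}r^{d-1},\qquad
\beta|n|\le\frac\varepsilon3\,re+C\varepsilon^{-j}r^{d-\sigma}.
\]
If $\varepsilon\ge r/(4R)$ and $R_0$ is small, the terms $O(r)$ are at most $\gamma\varepsilon/3$. For such $\varepsilon$ we therefore have
\begin{equation}\label{eps}
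\begin{gathered}
|P'-\gamma e|\le\gamma\,\varepsilon\,e+C\varepsilon^{-j}r^{d-1},\\
P\le(1+\varepsilon)\,re+C\varepsilon^{-j}\,(r^d+r^{d-\sigma})\,.
\end{gathered}
\end{equation}

First take $\varepsilon=\frac12$. As $P(0^+)=0$, an integration gives
\begin{equation}\label{PE}
|P(r)-\gamma\,\mathcal E(r)|\le\tfrac\gamma2\,\mathcal E(r)+Cr^d,\qquad0<r\le R\,.
\end{equation}

Next, for $r\in[\rho,R]$, take
\[
\varepsilon(r)=\tfrac14\big[(\rho/r)^{\gamma/j}+(r/R)^{\gamma/j}\big]\,.
\]
This is admissible because $\gamma/j\le1$. It satisfies $\int_\rho^R\varepsilon\,\frac{dr}r\le C$ and $\varepsilon^{-j}\le C\min\{(r/\rho)^\gamma,(R/r)^\gamma\}$. Eliminating $e$ in \eqref{eps}, we find
\[
rP'\ge\gamma\,\frac{1-\varepsilon}{1+\varepsilon}\,P-C\big[r^d(R/r)^\gamma+r^{d-\sigma}(r/\rho)^\gamma\big]\,.
\]
The integrating factor
\[
\mu(r)=\exp\Big(-\gamma\int_\rho^r\frac{1-\varepsilon}{1+\varepsilon}\,\frac{ds}s\Big)
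\]
lies between $(\rho/r)^\gamma$ and $C(\rho/r)^\gamma$. Since $2\gamma<d<\sigma$, we obtain
\begin{align*}
P(\rho)&\le\mu(R)P(R)+C\rho^\gamma\int_\rho^R\big(R^\gamma r^{d-2\gamma}+\rho^{-\gamma}r^{d-\sigma}\big)\frac{dr}r\\
&\le\mu(R)P(R)+C\rho^\gamma\big(R^{d-\gamma}+\rho^{-\sigma\gamma}\big)\,.
\end{align*}
The lemma follows by applying \eqref{PE} at $r=\rho$ and at $r=R$.
\end{proof}

\section{Proofs of the theorems}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Since $u\in C^1(\R^d)$, we have $P(0^+)=0$. By \eqref{P'}, $P(r)\ge\gamma\int_0^re>0$ for large $r$, so Lemma~\ref{L:mono} applies.

By Young's inequality,
\[
R^{-p}\,\mathsf a\,|u|^p\le\mathsf b\,|u|^q+R^{-\sigma}\,\mathsf a^{\sigma/p}\,\mathsf b^{-\sigma/q}.
\]
The integral of the last term over $A_R$ is $O(R^{-\sigma\delta})$. Hence \eqref{Cacc} and $(f1)$ give
\begin{equation}\label{eF}
\int_{5R/4}^{7R/4}e\,dr\le C\int_{A_R}\mathsf b\,F(u)\,dx+CR^{-\sigma\delta}.
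\end{equation}
By Lemma~\ref{L:mono}, the left-hand side is at least $cR^\gamma$ for large $R$. This proves the first assertion.

For \eqref{LE} we have $\gamma=d-q\beta$. If $u=o(|x|^{-\beta})$, then $\int_{A_R}|u|^q=o(R^\gamma)$. The same holds, by H\"older's inequality, if $u\in L^s$ with $q\le s\le d/\beta$. In both cases $u\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bound}]
$(i)$ Let $H=R^{-\gamma}\int_{B_R(x_0)}(1+|u|^q)$, which we may assume finite. Then $H\ge cR^{d-\gamma}\ge c$, and \eqref{Cacc} gives $R^{-\gamma}\mathcal E(R/2)\le CH$. Choose $\rho=c_1H^{-1/(\sigma\gamma)}$, with the constant $c_1$ so small that $\rho\le\frac12$. Lemma~\ref{L:spread}, applied in $B_{R/2}(x_0)$, gives
\[
\mathcal E(\rho)\le C\rho^{\gamma-\sigma\gamma}=C\rho^{d-\sigma}.
\]
By Lemma~\ref{L:loc}, $|u(x_0)|\le C\rho^{-\sigma/q}=CH^{1/(q\gamma)}$.

$(ii)$ Now let $H=\int_\Omega(1+|u|^q)$. Testing the equation with $u$ gives $\|\nabla u\|_p^p\le CH$. We claim that, for all $x\in\overline\Omega$ and $r>0$,
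\begin{equation}\label{Morrey}
r^{-\gamma}\int_{\Omega\cap B_r(x)}(|\nabla u|^p+|u|^q)\le C\,(H+r^{-\sigma\gamma})\,.
\end{equation}
For $x\in\partial\Omega$, this follows from the boundary case of Lemma~\ref{L:spread} if $r\le R_0/2$, and is obvious otherwise. For $x\in\Omega$, let $y$ be a nearest boundary point and $R=|x-y|/2$. If $r\ge R$, we use $B_r(x)\subset B_{3r}(y)$. If $r<R$, we use the interior case of the lemma and the bound just obtained for $r=R$. This proves \eqref{Morrey}.

With $\rho=c_1H^{-1/(\sigma\gamma)}$, we conclude as in $(i)$ that $\|u\|_\infty^q\le CH^{1/\gamma}$. For the second inequality we may assume that the ball is centered in $\overline\Omega$. If $r\ge\rho$, it follows from \eqref{Morrey}. If $r<\rho$, it follows from $r^d\|u\|_\infty^q\le Cr^\gamma\rho^{d-\gamma}H^{1/\gamma}\le Cr^\gamma H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:gap}]
By scaling we may assume that \eqref{LE} holds for $|x|>\frac12$. In this proof constants may depend on $u$. We have $P'=\gamma e$. The three alternatives exclude each other, since $\alpha>\beta$.

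\emph{Case 1: $P$ is somewhere positive and $L=\infty$.} Lemma~\ref{L:mono} and \eqref{eF} give $(iii)$.

\emph{Case 2: $P$ is somewhere positive and $L<\infty$.} Then $\int_R^{2R}e\le CR^\gamma$. By H\"older's inequality,
\begin{equation}\label{flux}
\int_{A_R}|\nabla u|^{p-1}|u|\le CR^{\gamma(1-1/\sigma)+d/\sigma}=CR\,.
\end{equation}
Hence $r^{-\gamma-1}n$ is integrable at infinity. The identity
\[
(r^{-\gamma}P)'=\gamma\,r^{-\gamma}\,T-\gamma\beta\,r^{-\gamma-1}n
\]
shows that $r^{-\gamma}T$ is integrable as well. Thus $\int_R^{2R}T=o(R^\gamma)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{tang}
\int_{A_R}|\nabla u|^{p-1}|\nabla_\tau u|=o(R^\gamma)\,.
\end{equation}

The measures $\mu_R=|R^\beta u(Ry)|^q\,dy$ are locally bounded in $\R^d\setminus\{0\}$. Let $\mu$ be a limit along a sequence $R\to\infty$, and let $\psi\in C_c^\infty(\R^d\setminus\{0\})$. Test the equation with $\psi(x/R)\,u$. By \eqref{flux},
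\begin{equation}\label{equi}
\int\psi(x/R)\,|\nabla u|^p=\int\psi(x/R)\,|u|^q+O(1)=R^\gamma\int\psi\,d\mu_R+O(1)\,.
\end{equation}
Now take $X=\psi(x/R)\,\Lambda x$ in \eqref{PS}, with $\Lambda$ a skew-symmetric matrix. The left-hand side is
\[
\frac1R\int|\nabla u|^{p-2}\,(\Lambda x\cdot\nabla u)\,\big(\nabla\psi(x/R)\cdot\nabla u\big)\,,
\]
which is $o(R^\gamma)$ by \eqref{tang}. Applying \eqref{equi} to the right-hand side, we get $\int\Lambda y\cdot\nabla\psi\,d\mu=0$. So $\mu$ is invariant under rotations.

For $\varphi\in C_c^\infty(0,\infty)$, \eqref{equi} and $P'=\gamma e$ give
\begin{align*}
\Big(1-\frac1\sigma\Big)\int\varphi(|y|)\,d\mu
&=-\lim\frac{R^{-\gamma}}\gamma\int_0^\infty\varphi'(s)\,P(Rs)\,ds\\
&=L\int_0^\infty\varphi(s)\,s^{\gamma-1}ds\,.
\end{align*}
Hence $\mu=\ell\,|y|^{\gamma-d}dy$, with $\ell>0$ independent of the sequence. This is $(ii)$.

\emph{Case 3: $P\le0$ everywhere.} Then $J(r)=\int_r^\infty e$ is finite, so $re\to0$ along a sequence. By \eqref{n} and $|h|\le Cre$, also $P\to0$ along that sequence. Therefore $P=-\gamma J$.

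Let $\nu=\sigma-d$ and $\widetilde P=h+\alpha n$. Since $1+\alpha=\sigma/p$ and $q\alpha=\sigma$, we have $\widetilde P'=\nu\,(D/p-M)=\nu\,(D-T-h/r)$. Consequently
\begin{equation}\label{Pacard}
(r^\nu\widetilde P)'=\nu\,r^{\nu-1}\big(r\,(D-T)+\alpha n\big)\ge-\nu\alpha\,r^{\nu-1}|n|\,.
\end{equation}
As $\gamma J=-\widetilde P+(\alpha-\beta)\,n$, it follows that, for $r\ge1$,
\begin{equation}\label{J}
r^\nu J(r)\le C+C\,r^\nu|n(r)|+C\int_1^rs^\nu|n(s)|\,\frac{ds}s\,.
\end{equation}
Since $\delta=\nu/\sigma$, \eqref{n} reads $r^\nu|n|\le C(r^{\nu+1}e)^{1-1/\sigma}$. Put $\tau_i=2^{i\nu}J(2^i)$. Integrate \eqref{J} over $[2^i,2^{i+1}]$ against $dr/r$ and use Jensen's inequality. We obtain
\[
\tau_{i+1}\le C+C\sum_{l=0}^i\tau_l^{1-1/\sigma}.
\]
So $\tau_i^*=\max\{1,\tau_0,\dots,\tau_i\}$ satisfies $\tau_i^*\le C\,(i+1)\,(\tau_i^*)^{1-1/\sigma}$. This gives $r^\nu J(r)\le C(\log r)^\sigma$ for $r\ge2$.

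If $p=2$ we can do better. Let $V=r^{\nu-1}\int_{S_r}u^2$. As $\nu+d-2=2\alpha$, the identity in \eqref{Pacard} can be written
\[
(r^\nu\widetilde P)'=\nu\,r^\nu\int_{S_r}\Big(u_r+\frac{\alpha u}r\Big)^2-\frac{\nu\alpha}2\,V'.
\]
The last term of \eqref{J} may therefore be replaced by $CV(r)$, and $V\le C(r^{\nu+1}e)^{2/q}$ by H\"older's inequality. Hence $\tau_{i+1}\le C(1+\tau_i^{1-1/\sigma}+\tau_i^{2/q})$, and $r^\nu J$ is bounded.

Finally, let $|x|$ be large and $r=|x|/2$. Apply Theorem~\ref{T:bound}~$(i)$, with $R=1$, to the solution $y\mapsto r^\alpha u(x+ry)$ of \eqref{LE}. We get $|r^\alpha u(x)|^{q\gamma}\le C(1+r^\nu J(r))$, which proves $(i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bs}]
Write $\mathcal D=\|\nabla u\|_p^p$.

$(i)$ We may assume $\mathcal D<\infty$. Choose $s_1>0$ such that $f(s)\sgn s\ge\frac12|s|^{q-1}$ for $|s|\ge s_1$. The function $(|u|-s_1)_+\sgn u$ has compact support. Testing the equation with it gives $\int_{\{|u|>2s_1\}}|u|^q\le4\mathcal D$. Let $R^d=1+\mathcal D$. Then $\int_{B_R(x_0)}(1+|u|^q)\le CR^d$ for every $x_0$. By Theorem~\ref{T:bound}~$(i)$, $\|u\|_\infty^{q\gamma}\le CR^{d-\gamma}=CR^{q\beta}$.

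$(ii)$ Let $\mathcal A=\{|u|>s_0\}$, a bounded set. Outside $\mathcal A$ we have $uf(u)\le0$ and $|F(u)|\le|uf(u)|$. Test the equation with $(\min\{|u|,s_0\}-\varepsilon)_+\sgn u$ and let $\varepsilon\to0$. We get
\begin{equation}\label{tail}
\int_{\R^d\setminus\mathcal A}\big(|\nabla u|^p+|uf(u)|\big)\le s_0\int_{\mathcal A}|f(u)|\,.
\end{equation}
Thus $|\nabla u|^p$, $uf(u)$ and $F(u)$ are integrable. Testing with $(|u|-\varepsilon)_+\sgn u$, and using \eqref{PS} with truncations of $X=x$, we find
\begin{equation}\label{NP}
\mathcal D=\int uf(u)\,,\qquad\int\Big[\Big(1-\frac dp\Big)uf(u)+d\,F(u)\Big]=0\,.
\end{equation}
By $(f2)$, the last integrand is at least $(1-d/\sigma)|u|^q-C(1+|u|^m)$. We use this bound in $\mathcal A$, and \eqref{tail} outside $\mathcal A$. It follows that
\[
\int_{\mathcal A}|u|^q\le C\int_{\mathcal A}\big(1+|u|^m+|u|^{q-1}\big)\,.
\]
By Young's inequality, $\int_{\mathcal A}|u|^q\le C|\mathcal A|$. Hence $\mathcal D\le\int_{\mathcal A}uf(u)\le C|\mathcal A|$.

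$(iii)$ Here $i(u)$ is the number of negative eigenvalues of the operator $-\Delta+1-(q-1)|u|^{q-2}$. Let $\mathcal Q$ be its quadratic form. Part $(ii)$ applies with a small $s_0$. By \eqref{Moser} with $w=|u|$, there is $c_2>0$ such that $\int_{B_1(y)}|u|^q\ge c_2$ for all $y\in\mathcal A$.

Take $0\le\eta\in C_c^\infty(B_2)$ with $\eta=1$ on $B_1$. For $y\in\mathcal A$ and $R\ge1$, let $\psi(x)=\eta((x-y)/R)^{\sigma/2}$. The equation gives
\[
\mathcal Q(u\psi)=\int u^2|\nabla\psi|^2-(q-2)\int|u|^q\psi^2.
\]
Since $u^2|\nabla\psi|^2\le CR^{-2}(|u|^q\psi^2)^{2/q}$, Young's inequality yields
\[
\mathcal Q(u\psi)\le CR^{d-\sigma}-\tfrac12(q-2)\,c_2\,.
\]
Fix $R$, independently of $u$, so that the right-hand side is negative. A maximal $4R$-separated subset of $\mathcal A$ gives such test functions with disjoint supports, so it has at most $i(u)$ points. Therefore $\mathcal D\le C|\mathcal A|\le C\,i(u)$. In particular $i(u)\ge1$, and the bound on $\|u\|_\infty$ follows from $(i)$.

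For the reverse inequality we use the Lieb--Thirring inequality \cite{LT}. For $d\ge2$, $\kappa>0$ and $W\ge0$, it states that the negative eigenvalues of $-\Delta-W$ satisfy $\sum|\lambda_l|^\kappa\le C\int W^{\kappa+d/2}$. Take $W=(q-1)|u|^{q-2}$ and $\kappa=(\sigma-d)/2$. As $i(u)$ counts the eigenvalues below $-1$, we get $i(u)\le C\int|u|^q$. Finally, $\int|u|^q=\frac\sigma d\,\mathcal D$ by \eqref{NP}.
\end{proof}

\section{Examples and concluding remarks}\label{S:final}

Throughout this section $\phi_p(s)=|s|^{p-2}s$.

\subsection*{Analysis of Example~\ref{E:rad}}
For the radial solution $U$ we have $T=0$, so $P=re+\beta n$, and $P'=\gamma e$. By Lemma~\ref{L:mono}, $re\ge cr^\gamma$ for large $r$. Then \eqref{n} gives $\beta|n|\le Cr^{-\gamma}\,re$. Hence
\[
rP'\le\gamma\,(1+Cr^{-\gamma})\,P
\]
for large $r$. It follows that $P\le Cr^\gamma$, and then $r^{d+b_0}|U|^q\le Cre\le Cr^\gamma$. This is the bound $|U|\le Cr^{-\beta}$. When $b_0=0$, it shows that $U\in L^s$ for all $s>d/\beta$. So the exponents in Theorem~\ref{T:main} are optimal.

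Let $b_0=0$. We check that $U$ has arbitrarily large zeros. Suppose, say, that $U>0$ for large $r$. Then $r^{d-1}\phi_p(U')$ is eventually decreasing, and it becomes negative because $U\to0$. Integrating the equation over $(r/2,r)$ gives $|U'|^{p-1}\ge c\,r\,U^{q-1}$. Hence $U\le Cr^{-\alpha}$, contrary to Theorem~\ref{T:main}.

If $z$ is a large zero of $U$, then $u_z(x)=z^\alpha U(z|x|)$ solves \eqref{LE} in $B_1$ and vanishes on $\partial B_1$. We have
\[
\int_{B_1}|u_z|^q\le Cz^{\sigma-d+\gamma}=C\,u_z(0)^{q\gamma},\qquad
\int_{B_{1/z}}|u_z|^q\ge c\,z^{-\gamma}\int_{B_1}|u_z|^q\,.
\]
Thus the exponents in Theorem~\ref{T:bound} are optimal.

\subsection*{Analysis of Example~\ref{E:bs}}
Let $f$ be given by \eqref{model}. Write $v=v_k$, $\lambda=v(0)$ and $E=|v'|^p/p'+F(v)$. Constants below do not depend on $v$. Let $\zeta>1$ be the positive zero of $F$.

We have $E'=-\frac{d-1}r|v'|^p$ and $v\to0$, so $E\ge0$. If $E$ vanishes at some point, then $v\equiv0$ from that point on. Before this happens, the zeros of $v$ are simple, and the critical points are strict local maxima of $|v|$ with $|v|>\zeta$. So there are exactly $k+1$ such critical points, $0=t_0<\dots<t_k$. Let $\rho=t_{k+1}$ be the point after $t_k$ at which $|v|=s_0$. Theorem~\ref{T:bs} gives
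\begin{equation}\label{chain}
\lambda^{d/\theta}\le C\,(1+\|\nabla v\|_p^p)\le C\,(1+|\{|v|>s_0\}|)\le C\,(1+\rho)^d.
\end{equation}
To prove \eqref{vk}, it is enough to show that $\rho\asymp k$ and $\rho^\theta\le C\lambda$ for large $k$.

\begin{lemma}\label{L:rad}
For each $\eta>0$ there is $C_\eta$ such that $E(r)\le C_\eta\,\lambda^{q\gamma}\,r^{\gamma-d}$ whenever $E(r)\ge\eta$.
\end{lemma}

\begin{proof}
Let $r_*=\lambda^{-1/\alpha}$. For $r\le r_*$ the claim follows from $E\le\lambda^q$. We now work for $r\ge r_*$ in the interval $\{E\ge\eta\}$, where $|v'|^p+|v|^q\le CE$.

Let $P=r^dE+\beta\,r^{d-1}v\,\phi_p(v')$. Since $qF(s)\le sf(s)$,
\[
P'=r^{d-1}\big[\gamma E+\beta\,(qF(v)-vf(v))\big]\le\gamma\,r^{d-1}E\,.
\]
Take $\varepsilon(r)=\frac12(r_*/r)^{\gamma/(\sigma-1)}$. By Young's inequality,
\begin{equation}\label{radY}
|P-r^dE|\le\varepsilon\,r^dE+Cr^{d-\sigma}(r/r_*)^\gamma.
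\end{equation}
Hence $P(r_*)\le Cr_*^{d-\sigma}$ and
\[
rP'\le\frac\gamma{1-\varepsilon}\,P+Cr^{d-\sigma}(r/r_*)^\gamma.
\]
The integrating factor is comparable to $(r_*/r)^\gamma$, so $P\le Cr_*^{d-\sigma}(r/r_*)^\gamma=C\lambda^{q\gamma}r^\gamma$. By \eqref{radY}, the same bound holds for $r^dE$.
\end{proof}

By Lemma~\ref{L:rad} with $\eta=1$ and by \eqref{chain},
\begin{equation}\label{Eup}
1+E(r)\le C\Big(\frac{1+\rho}r\Big)^{d-\gamma}\qquad\text{for }0<r\le\rho\,.
\end{equation}
For $l<k$, we have $|v(t_l)|^q\ge c\,(1+E(t_l))$, and $v$ vanishes in $(t_l,t_{l+1})$. As $E$ is nonincreasing,
\[
c\le\int_{t_l}^{t_{l+1}}\frac{|v'|}{(1+E)^{1/q}}\,dr\le C\int_{t_l}^{t_{l+1}}(1+E)^{1/\sigma}dr\,.
\]
We sum over $l$ and use \eqref{Eup}, with $(d-\gamma)/\sigma=1-\gamma$. This gives $k\le C(1+\rho)$. In particular $\rho\to\infty$ as $k\to\infty$.

For the converse, let $I_i=[t_{k-i},t_{k-i+1}]$ for $0\le i\le k$, and fix $\zeta_1\in(1,\zeta)$. On each $I_i$ the function $v$ is monotone and $|v|$ takes every value in $[s_0,\zeta_1]$. At these values $|v'|^p\ge-p'F(v)\ge c$. So $E$ decreases by at least $c/\rho$ across each $I_i$, and
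\begin{equation}\label{Elow}
E\ge c\,i/\rho\qquad\text{on }I_i\,.
\end{equation}

Let $\rho$ be large. By \eqref{Eup}, $v$ and $v'$ are bounded on $[\rho/2,\rho]$. We split $I_i\cap[\rho/2,\rho]$ into three parts.
\begin{itemize}
\item Where $|v|\ge\zeta_1$, the derivative $(\phi_p(v'))'=-f(v)+O(1/\rho)$ stays away from zero. This part consists of at most two intervals of bounded length.
\item Where $s_0\le|v|\le\zeta_1$, we have $|v'|\ge c$. This part has bounded length.
\item Where $|v|<s_0$, we have $|v'|^p\ge E$. This part is empty if $i=0$. Otherwise its length is at most $C(\rho/i)^{1/p}$, by \eqref{Elow}.
\end{itemize}
Choose $N$ such that $\rho/2\in I_N$. Summing over $i\le N$, we get
\[
\rho/2\le C\,(1+N)+C\,\rho^{1/p}N^{1/p'}.
\]
Hence $k\ge N\ge c\rho$, and $E(\rho/2)\ge c$ by \eqref{Elow}. Lemma~\ref{L:rad} at $r=\rho/2$ now gives $\rho^{d-\gamma}\le C\lambda^{q\gamma}$, that is, $\rho^\theta\le C\lambda$. This proves \eqref{vk}.

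If $m<p$, then $|v'|\ge c\,|v|^{m/p}$ for $r>\rho$. So the radius of the support lies between $\rho$ and $\rho+C$.

\subsection*{Concluding remarks}

\subsubsection*{The two edges of the gap}
The rate $|x|^{-\beta}$ in Theorem~\ref{T:gap} is attained by $U$. The rate $|x|^{-\alpha}$ is attained by a constant multiple of $|x|^{-\alpha}$ when $p<d$ and $q>p(d-1)/(d-p)$. We do not know whether the logarithm in alternative $(i)$ is needed for $p\ne2$. Alternative $(ii)$ gives radial symmetry only in the limit, and we have not classified the solutions that satisfy it.

\subsubsection*{Size of the support}
It was shown in \cite{CDGM} that the support of a radial solution becomes arbitrarily large with $v(0)$. For \eqref{model} with $m<p$, Example~\ref{E:bs} gives the exact order $v(0)^{1/\theta}$ of its radius. By Theorem~\ref{T:bs}, no bound state of the same amplitude has a support of smaller order in measure, whatever its shape.

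\subsubsection*{Existence}
All our results are a priori statements. They do not settle the existence of solutions with prescribed nodal structure for nonradial weights.

\end{document}
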